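\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{const}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Sp}{\on{Sp}}
\newcommand{\Mod}{\on{Mod}}
\newcommand{\Fun}{\on{Fun}}
\newcommand{\Map}{\on{Map}}
\newcommand{\End}{\on{End}}
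\newcommand{\Tot}{\on{Tot}}
\newcommand{\pic}{\on{pic}}
\newcommand{\gr}{\on{gr}}
\newcommand{\colim}{\on{colim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Fr}{\mathrm{Fr}}

\title{Which filtrations are geometric?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all small symmetric monoidal $\infty$-categories $I$ for which $I$-filtered spectra, under Day convolution, are the quasi-coherent sheaves on a geometric spectral stack. This happens exactly when every object of $I$ is strictly invertible on its support. The case $I=(\Z,\leq)$ is Moulinos' theorem on $\mathbb{A}^1/\mathbb{G}_m$. The necessity of strictness comes from a rigidity property of spherical group rings, which we prove using the Tate-valued Frobenius.
\end{abstract}

\section{Introduction}

Simpson \cite{Sim} observed that a filtration on a vector space amounts to a sheaf on $\mathbb{A}^1/\mathbb{G}_m$. Moulinos \cite{Mou} lifted this to the sphere spectrum by constructing a symmetric monoidal equivalence $\Fun((\Z,\leq)^{\op},\Sp)\simeq\QCoh(\mathbb{A}^1/\mathbb{G}_m)$. Bai and Hu \cite{BH} extended it to lattices preordered by a cone, as the local input to toric mirror symmetry over $\Sph$; there the stack is an affine toric scheme modulo its torus. Related real-indexed statements appear in work of Kuwagaki and Zhang \cite{KZ}.

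In this note we find the exact range of validity of such equivalences. For a small symmetric monoidal $\infty$-category $I$, put
$$\Rep(I)=\Fun(I^{\op},\Sp),$$
with the Day convolution product and the pointwise $t$-structure.

\begin{thm}\label{main}
The following conditions on $I$ are equivalent.
\begin{enumerate}
\item There are a geometric spectral stack $X$ and a symmetric monoidal equivalence $\Rep(I)\simeq\QCoh(X)$.
\item There is such an equivalence which is also $t$-exact.
\item For each $i\in I$ there is an idempotent $e\in\pi_0\End_I(\one)$ such that $e\cdot\id_i=\id_i$ and $i$ is strictly invertible in $I[e^{-1}]$.
\end{enumerate}
The stack in (2) is unique. It is the functor $\Lambda\mapsto\Fun^{\otimes}(I,\Mod_\Lambda^{\mathrm{cn}})^{\simeq}$, and it is the quotient of an affine spectral scheme by $\Spec\Sph[\Gamma]$ for an abelian group $\Gamma$.
\end{thm}

The terms in (3) are as follows. An element $g\in\pi_0G$ of a spectrum $G$ is \emph{strict} if some map of spectra $\Z\to G$ sends $1$ to $g$. An object is \emph{strictly invertible} if it is a strict element of the Picard spectrum, as in \cite{Car}. The $\infty$-category $I[e^{-1}]$ is obtained by inverting all the maps $e\cdot\id_j$. Without idempotents the answer takes a simpler form.

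\begin{cor}\label{connected}
Suppose that $1$ is the only idempotent of $\pi_0\End_I(\one)$. Then the conditions of Theorem \ref{main} hold if and only if there is an essentially surjective symmetric monoidal functor $\ell:\Gamma\to I$ from a discrete abelian group. In that case
$$\Rep(I)\simeq\QCoh\big(\Spec\Sph[M]\,/\,\Spec\Sph[\Gamma]\big),\qquad M=\coprod_{\gamma\in\Gamma}\Map_I(\ell\gamma,\one).$$
In particular, a symmetric monoidal poset satisfies the conditions if and only if it is a partially ordered abelian group.
\end{cor}

The implication (3)$\Rightarrow$(2) is a descent argument in the manner of \cite{Mou,BH}. The substance of the theorem is (1)$\Rightarrow$(3), for which we know of no earlier version. Strictness is an infinite list of coherences, and it need not follow from strictness in every Postnikov truncation (Remark \ref{phantom}). We obtain all the coherences at once from the following result.

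\begin{thm}\label{rigid}
Let $G$ be a connective spectrum and $g\in\pi_0G$. Let $F$ be a connective $E_\infty$-ring such that $H_*(F;\F_p)$ is nonzero and concentrated in degree $0$ for every prime $p$. Suppose there are an $E_\infty$-map $\psi:F\to F\otimes\Sph[G]$ and a unit $u\in\pi_0F$ with $\psi(u)=u\otimes[g]$. Then $g$ is strict.
\end{thm}

The idea of using the Frobenius of \cite{NS} to constrain maps into spherical group rings is taken from Carmeli, Nikolaus and Yuan \cite{CNY}, who treat finitely generated discrete groups; see also \cite{Yuan}. Here $G$ is arbitrary.

\vskip\baselineskip
\noindent{\bf Conventions and Notation.}
We follow \cite{HA,SAG}. We write $\Sph[G]=\Sigma^\infty_+\Omega^\infty G$, and regard a connective spectrum as a symmetric monoidal $\infty$-groupoid. Abelian groups are identified with Eilenberg--Mac Lane spectra, and $\hom$ denotes a mapping spectrum. The symmetric monoidal functor $y:I\to\Rep(I)$ is given by $y(i)=\Sigma^\infty_+\Map_I(-,i)$. We put $N=\pi_0\End_I(\one)$, so that $\pi_0\hom(\one,\one)=\Z[N]$.

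\section{The geometric stack $\Spec R/D(\Gamma)$}

A \emph{geometric stack} is an fpqc sheaf $X$ on connective $E_\infty$-rings that has affine diagonal and admits a faithfully flat map $\pi:\Spec B\to X$ \cite[Definition 9.3.0.1]{SAG}. The functor $\pi^*$ is conservative and $t$-exact, and it detects dualizability. As $\pi$ is affine, $\pi_*$ preserves colimits and satisfies the projection formula. Hence, for the algebra $A=\pi_*\mathcal{O}$,
\begin{equation}\label{atlas}
\hom(\one,A\otimes E)\simeq\pi^*E\qquad\text{for }E\in\QCoh(X).
\end{equation}

We also use a general fact. Let $L$ be a colimit-preserving symmetric monoidal functor between presentably symmetric monoidal stable $\infty$-categories with compact units. If the source is generated by dualizable objects, then the right adjoint $L_*$ preserves colimits and $E\otimes L_*E'\simeq L_*(LE\otimes E')$. If $L_*$ is also conservative, it identifies the target with modules over $L_*\one$ \cite[Proposition 5.29]{MNN}.

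\begin{const}\label{coaction}
Let $G$ be a connective spectrum. The functor $c=\colim:\Rep(G)\to\Sp$ is symmetric monoidal. Its right adjoint $c_*$ forms constant diagrams, and $cc_*\simeq(-)\otimes\Sph[G]$. For a commutative algebra $E\in\Rep(G)$, the unit $E\to c_*cE$ gives an $E_\infty$-map
$$\psi:cE\to cE\otimes\Sph[G].$$
If $u\in\pi_0cE$ comes from a map $y(g)\to E$, then $\psi(u)=u\otimes[g]$ by naturality of the unit.
\end{const}

Suppose $G=\Gamma$ is discrete and $E$ is connective. The cobar construction on this coaction is then the action groupoid of the flat group scheme $D(\Gamma)=\Spec\Sph[\Gamma]$ on $\Spec R$, where $R=cE=\bigoplus_\gamma E_\gamma$. Its quotient $\Spec R/D(\Gamma)$ is geometric by \cite[Corollary 9.3.1.4]{SAG}.

\section{Filtered and graded spectra}

For a submonoid $\Phi\subset N$, let $I[\Phi^{-1}]$ be the localization of $I$ at the maps $m\cdot\id_j$ with $m\in\Phi$. It is symmetric monoidal \cite[Proposition 4.1.7.4]{HA}, and $\Rep(I[\Phi^{-1}])$ is the localization of $\Rep(I)$ in which $\Phi$ acts invertibly. For an idempotent $e\in N$, it follows that $\Rep(I[e^{-1}])$ is the direct factor $e\Rep(I)$.

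We need an associated graded functor for symmetric monoidal $\infty$-categories $J$ with the following property:
\begin{itemize}
\item[$(\dagger)$] if a composite $\one\to j\to\one$ is an equivalence, then so are both maps.
\end{itemize}

\begin{const}\label{graded}
Assume $(\dagger)$, and let $G=\pic(J)$. Call a morphism of $J$ \emph{good} if it is an equivalence between invertible objects. By $(\dagger)$, a composite is good if and only if both factors are. The same holds for tensor products, since $a\otimes b=(a\otimes1)(1\otimes b)$.

The restricted Yoneda functor $h(j)=\Map_J(-,j)|_G$ is lax symmetric monoidal, with values in presheaves of spaces on $G$. Let $h_0(j)\subset h(j)$ consist of the components of morphisms that are not good. Inclusions of unions of components form a symmetric monoidal $\infty$-category under the pushout product, and forgetting the subobject is faithful on spaces of multimorphisms. By the preceding paragraph, $j\mapsto(h_0(j)\subset h(j))$ is therefore lax symmetric monoidal, and so is
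$$\gr(j)=\Sigma^\infty\big(h(j)_+/h_0(j)_+\big)\in\Rep(G).$$
This object is the representable $y(j)$ if $j$ is invertible, and is zero otherwise. Thus the lax structure maps are equivalences. We obtain a colimit-preserving symmetric monoidal functor $\gr:\Rep(J)\to\Rep(G)$, which kills the morphisms that are not good.
\end{const}

\section{Quasi-coherent sheaves on $\Spec R/D(\Gamma)$}

\begin{prop}\label{descent}
Let $\Gamma$ be an abelian group and $\ell:\Gamma\to\Rep(I)$ a symmetric monoidal functor. Suppose that each $\ell(\gamma)$ is a retract of a finite sum of representables, and that each representable is a retract of some $\ell(\gamma)$. Put $R=\bigoplus_\gamma\hom(\ell(\gamma),\one)$. Then there is a $t$-exact symmetric monoidal equivalence $\Rep(I)\simeq\QCoh(\Spec R/D(\Gamma))$.
\end{prop}

\begin{proof}
Extend $\ell$ to $\ell_!:\Rep(\Gamma)\to\Rep(I)$, with right adjoint $\ell^*$. The graded algebra $E=\ell^*\one$ is connective, and $R=cE$. Consider the commutative algebra $A=\ell_!c_*\Sph=\bigoplus_\gamma\ell(\gamma)$. Its unit is split injective, so \cite[Proposition 3.22]{Mat} gives a symmetric monoidal equivalence
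$$\Rep(I)\simeq\Tot\,\Mod_{A^{\otimes(\bullet+1)}}(\Rep(I)).$$
The $\ell(\gamma)$ generate $\Rep(I)$, and $A\otimes\ell(\gamma)\simeq A$ as $A$-modules. Hence the $n$th term is generated by its compact unit, and is the $\infty$-category of modules over $\hom(\one,A^{\otimes(n+1)})$. The projection formulas for $\ell_!$ and $c$ identify this cosimplicial ring with
$$\hom\big(\one,E\otimes(c_*\Sph)^{\otimes(\bullet+1)}\big)\simeq(cc_*)^\bullet R,$$
which is the cobar construction of Section 2. The totalization is therefore $\QCoh(\Spec R/D(\Gamma))$.

Pullback to $\Spec R$ sends $E'$ to $\bigoplus_\gamma\hom(\ell(\gamma),E')$. By the two hypotheses on $\ell$, this is connective (or coconnective) exactly when $E'$ is so pointwise.
\end{proof}

\begin{rem}\label{monoid}
Suppose $\ell$ comes from an essentially surjective symmetric monoidal functor $\Gamma\to I$. Then $E$ is the suspension spectrum of the $\Gamma$-graded $E_\infty$-monoid $M$ of Corollary \ref{connected}, so $R=\Sph[M]$. Every $\Gamma$-graded $E_\infty$-monoid $M$ arises in this way: take for $I$ the $\infty$-category of free graded $M$-spaces on one homogeneous generator. The inclusion $\Z_{\leq0}\subset\Z$ gives the theorem of \cite{Mou}.
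\end{rem}

\section{Strict elements and the Frobenius}

This section proves Theorem \ref{rigid}. Fix a prime $p$. Let
$$t,\kappa:\Sigma^\infty_+BC_p\to\Sph$$
be the transfer and the collapse map. Let $K$ be their pushout, and let $\eta:\Sph\to K$ be the leg for which $\eta t$ is defined. Thus $K$ is the cofiber of the Kahn--Priddy map $\Sigma^\infty BC_p\to\Sph$, with bottom cell $\eta$.

\begin{lem}\label{EM}
Let $Y$ be the $p$-localization of $\colim_rK^{\otimes r}$, formed along $\id\otimes\eta$. Then $Y$ is a product of Eilenberg--Mac Lane spectra. In particular, its unit $\Sph\to Y$ extends over $\Z$.
\end{lem}

\begin{proof}
We localize everything at $p$, including $\Z$. The spectrum $Y$ is connective, and $\pi_0Y=\Z$. The groups $H_n(Y;\Z)$ for $n>0$ are killed by $p$, because this holds for $K$. The same is true of $H_n(\Z;\Z)$. Let $\tau:Y\to\Z$ be the truncation.

\emph{Step 1: $\tau$ is surjective on mod $p$ homology.} Its image is the subring of $H_*(\Z;\F_p)$ generated by the image of $H_*(K;\F_p)$. So it suffices that $K$ surject onto the indecomposables. By Milnor's calculation \cite{Mil}, these have dimension at most one in each degree. If $\iota$ is the fundamental class, they are detected by the primitive classes $Q_j\iota$ ($j\geq1$), together with $P^{\Delta_j}\iota$ ($j\geq1$) for $p$ odd, or $Sq^2\iota$ for $p=2$. We must show that these classes are nonzero on $K$.

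Let $\lambda$ be a faithful complex character of $C_p$. The map $t$ is obtained by taking homotopy orbits of the dual of $C_{p+}\to S^0$. The sphere $S^\lambda$ is the cofiber of this last map with one free $2$-cell attached. Hence the fiber of $t$ is the Thom spectrum $BC_p^{-\lambda}$ with its bottom cell collapsed. Up to a shift, $H^*(\on{cofib}t)$ is thus the part of $H^*(BC_p)[z^{-1}]$ in degrees $\geq-1$, where $w\in H^1$ is a generator and $z=\beta w$. The class $\iota$ corresponds to $wz^{-1}$, and
$$Q_j(wz^{-1})=z^{p^j-1},\qquad P^{\Delta_j}(wz^{-1})=-wz^{p^j-2}\ \ (p\text{ odd}),\qquad Sq^2(w^{-1})=w\ \ (p=2).$$
The map $K\to\on{cofib}t$ collapses a $0$-sphere and preserves $\iota$. It is a cohomology isomorphism in degrees $\geq2$, which proves the claim.

\emph{Step 2.} Applying Bocksteins shows that $\tau$ is also surjective on integral homology. In positive degrees this is a surjection of $\F_p$-vector spaces, so the $\Z$-module map $1\otimes\tau:\Z\otimes Y\to\Z\otimes\Z$ has a section. Choose a map of spectra $\sigma:\Z\to\Z\otimes Y$ lifting the right unit $\eta_R:\Sph\otimes\Z\to\Z\otimes\Z$.

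\emph{Step 3: the Hurewicz map $\pi_nY\to H_n(Y;\Z)$ is injective for $n>0$.} Since the target is an $\F_p$-vector space, injectivity implies split injectivity. Splittings in degrees $<n$ give cohomology classes that decompose $\tau_{<n}Y$ as a product of Eilenberg--Mac Lane spectra. So this step proves the lemma. It also shows that, arguing by induction on $n$, we may assume given a unital map $\Z\to\tau_{<n}Y$.

Let $Y'$ be the pullback of $\tau_{\leq n}Y$ along that map. It is the fiber of a map $k:\Z\to\Sigma^{n+1}P$, where $P=\pi_nY$. The spectrum $Y'\otimes Y$ has the same $n$-truncation as the fiber of
$$\Z\otimes Y\xrightarrow{k\otimes\tau}\Sigma^{n+1}P\otimes\Z\longrightarrow\Sigma^{n+1}P,$$
where the second map is truncation. The map $\sigma$ lifts to this fiber, because $(k\otimes\tau)\sigma=(k\otimes1)\eta_R=0$; indeed $k$ vanishes on the unit of $\Z$. We obtain a unital map $\Z\to\tau_{\leq n}(Y\otimes Y)$.

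It follows that the kernel of the Hurewicz map on $\pi_nY$ dies under the map $Y\to Y\otimes Y\otimes Y$ given by the units. But that map is injective on homotopy, since at each finite stage it is a transition map of the telescope defining $Y$.
\end{proof}

Call a connective $p$-complete spectrum \emph{flat} if its mod $p$ homology is concentrated in degree $0$. Equivalently, it is the $p$-completion of a sum of copies of $\Sph$.

\begin{lem}\label{segal}
If $\Lambda$ is flat and $W$ is a space, the diagonal induces a $p$-completion map
$$\Lambda\otimes\Sigma^\infty_+W\to(\Lambda\otimes\Sigma^\infty_+W^p)^{tC_p},$$
where $C_p$ acts trivially on $\Lambda$.
\end{lem}

\begin{proof}
On bounded below spectra, $(-)^{tC_p}$ is $p$-complete and depends only on the $p$-completion \cite[Lemma I.2.9]{NS}. So we may replace $\Lambda$ by $\Sigma^\infty_+S$ for a set $S$. The complement of $S\times W^p$ in $(S\times W)^p$ is induced from the trivial group, and does not contribute to the Tate construction. Our map is therefore the Tate diagonal of $\Sigma^\infty_+(S\times W)$. The Tate diagonal of a bounded below spectrum is a $p$-completion \cite[Theorem III.1.7]{NS}.
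\end{proof}

Let $F$ be a nonzero flat $E_\infty$-ring. By the lemma, $\can:F\to F^{tC_p}$ is an equivalence. The Tate-valued Frobenius \cite[\S IV.1]{NS} thus factors as $\Fr=\can\circ\phi_F$, for an $E_\infty$-endomorphism $\phi_F$ that induces the Frobenius of $\pi_0F/p$. Put
$$\Lambda=\colim(F\xrightarrow{\phi_F}F\xrightarrow{\phi_F}\cdots)^\wedge_p.$$
This ring is flat, and $\pi_0\Lambda/p$ is the perfection of $\pi_0F/p$. Hence $\Lambda\neq0$ and $\phi_\Lambda$ is an equivalence. For a variable connective spectrum $G$, set
$$\Lambda\{G\}=(\Lambda\otimes\Sph[G])^\wedge_p,\qquad\cH(G)=\Map_{E_\infty}(F,\Lambda\{G\}).$$

Let $E_\bullet\to B_\bullet$ be the bar model of $EC_p\to BC_p$, so that $G^{hC_p}=\Tot G^{B_\bullet}$. The maps $t$ and $\kappa$ give two natural maps $G\to G^{hC_p}$, hence two coaugmentations of $G^{B_\bullet}$. For a functor $\cN$ from connective spectra to spaces, define
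$$T\cN(G)=\cN(G)\times_{\Tot\cN(G^{B_\bullet})}\cN(G),$$
using $t$ on the left and $\kappa$ on the right. Then $T$ is an endofunctor, and projection to the left factor is a natural transformation $\mathrm{pr}:T\cN\to\cN$.

\begin{prop}\label{theta}
There is a natural transformation $\theta:\cH\to T\cH$ with $\mathrm{pr}\circ\theta\simeq\id$.
\end{prop}

\begin{proof}
For a connective spectrum $V$ with $C_p$-action there is a natural $E_\infty$-map
$$a_V:\Lambda\{\tau_{\geq0}V^{hC_p}\}\to(\Lambda\otimes\Sph[V])^{tC_p}.$$
It is an equivalence for $V=G^{E_n}\simeq(G^{B_n})^p$, by Lemma \ref{segal}. Give $G$ the trivial action. The equivariant coaugmentation $G\to G^{E_\bullet}$ then yields a natural map
$$q:\Lambda\{G\}^{tC_p}\to\Tot(\Lambda\otimes\Sph[G^{E_\bullet}])^{tC_p}\simeq\Tot\Lambda\{G^{B_\bullet}\}.$$
By naturality of $a$, the composite $qa_G$ is induced by $G^{hC_p}\to G^{B_\bullet}$.

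We claim that on $\Lambda\{G\}$ we have, naturally in $G$,
$$\can\simeq a_G\circ\kappa_*,\qquad\Fr\simeq a_G\circ t_*\circ\phi_\Lambda,$$
where $\phi_\Lambda$ acts on the coefficients. The first formula is immediate. Since $\Lambda\otimes\Sph[G]$ is a coproduct of $E_\infty$-rings, the second can be checked on the two factors. On $\Lambda$ it is the definition of $\phi_\Lambda$. On suspension spectra, the Tate diagonal is induced by the diagonal of spaces. This holds as lax symmetric monoidal transformations, because $\Sigma^\infty_+$ is the initial lax symmetric monoidal functor from spaces to spectra \cite[Corollary 6.9]{Nik}. So the Frobenius of $\Sph[G]$ is induced by $G\simeq(G^p)^{hC_p}\to G^{hC_p}$, where the second map is addition. This composite is the transfer, which proves the claim.

For $\psi\in\cH(G)$, naturality of $\Fr$ and $\can$ gives
$$\Fr\circ\psi\simeq\psi^{tC_p}\circ\can\circ\phi_F\simeq\can\circ\psi\circ\phi_F.$$
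Apply $q$, and then $\phi_\Lambda^{-1}$ on the coefficients. The result is a path
$$t_*\psi\simeq\kappa_*(\phi_\Lambda^{-1}\psi\phi_F)\quad\text{in }\Tot\cH(G^{B_\bullet}),$$
natural in $G$ and $\psi$. Define $\theta(\psi)$ to be the pair $(\psi,\phi_\Lambda^{-1}\psi\phi_F)$ together with this path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Fix $p$, and apply the above to $F^\wedge_p$. The image of $u$ in $\pi_0\Lambda/p$ is nonzero, so it belongs to a basis. Hence there is a map of spectra $\rho:\Lambda\to\Sph^\wedge_p$ with $\rho(u)=1$.

For a spectrum $R$, let $\cN_R(G)=\Map(R,G^\wedge_p)$. By the definition of $K$ we have $T\cN_R\simeq\cN_{R\otimes K}$, and $\mathrm{pr}$ is restriction along $\id\otimes\eta$. Evaluation at $u$, followed by $\rho$ and the counit $\Sph[G]\to G$, is a natural transformation $v_0:\cH\to\cN_\Sph$. Define inductively
$$v_{r+1}=T(v_r)\circ\theta:\cH\to\cN_{K^{\otimes(r+1)}}.$$
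Then $\mathrm{pr}\circ v_{r+1}\simeq v_r\circ\mathrm{pr}\circ\theta\simeq v_r$.

The map $\psi$ in the statement gives a point of $\cH(G)$, and $v_0(\psi)=g$. The maps $v_r(\psi):K^{\otimes r}\to G^\wedge_p$ are compatible up to homotopy, so $g$ extends over the telescope $Y$. By Lemma \ref{EM}, $g$ is strict in $G^\wedge_p$.

The obstruction to strictness in $G$ is the composite $\Sigma^{-1}(\Z/\Sph)\to\Sph\xrightarrow{g}G$. We have shown that it vanishes in $\prod_pG^\wedge_p$. Its source is rationally trivial, and the fiber of $G\to\prod_pG^\wedge_p$ is rational. Hence it vanishes in $G$.
\end{proof}

\section{Closed points}

Throughout this section we fix a symmetric monoidal equivalence $\Rep(I)\simeq\QCoh(X)$ with $X$ geometric. It is not assumed to be $t$-exact. Let $\pi:\Spec B\to X$ be an atlas and $A=\pi_*\mathcal{O}$. Since $y(i)$ is compact and $\pi_*$ preserves colimits, $\pi^*y(i)$ is perfect. Thus $y(i)$ is dualizable.

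\begin{lem}\label{rank}
Let $i\in I$.
\begin{enumerate}
\item Zariski locally, $\pi^*y(i)$ is zero or a shift of the structure sheaf.
\item There is an idempotent $e\in N$ with $e\cdot\id_i=\id_i$, such that evaluation identifies $y(i)\otimes y(i)^\vee$ with the summand $e\one$.
\item Every localization $I[\Phi^{-1}]$ satisfies $(\dagger)$, and $i$ is invertible in $I[e^{-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $P=y(i)$.

(1) We use Schur-finiteness, as in Deligne's work on tensor categories \cite{Del}. The fibers of $\pi^*P$ at the residue fields of $\pi_0B$ have total dimension at most some $m$. Choose $n$ such that $\Sigma_n$ has an irreducible representation of dimension greater than $m^n$. The corresponding central idempotent of $\Q[\Sigma_n]$ cuts out a summand of $P^{\otimes n}\otimes\Q$. The pullback of this summand is a perfect $B\otimes\Q$-module all of whose fibers vanish, so the summand is zero.

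The endomorphism ring of $P^{\otimes n}\otimes\Q$ is $\Q[\pi_0\End_I(i^{\otimes n})]$. Hence $\Sigma_n\to\pi_0\End_I(i^{\otimes n})$ is not injective. Some nontrivial permutation therefore acts as the identity on $V^{\otimes n}$, for the graded vector space $V$ of homotopy groups of every fiber. This forces $\dim V\leq1$, and (1) follows from Nakayama's lemma.

(2) By (1), the composite $P\otimes P^\vee\to\one\to P\otimes P^\vee$ of evaluation and coevaluation is an equivalence. So $P\otimes P^\vee=\varepsilon\one$ for an idempotent $\varepsilon\in\Z[N]$. Its action on $P$ is an idempotent equivalence, hence the identity.

The presheaf $P^\vee(j)=\Sigma^\infty_+\Map_I(j\otimes i,\one)$ is connective. Choose a map $\bigoplus y(j_\alpha)\to P^\vee$ that is pointwise surjective on $\pi_0$. It remains so after tensoring with $P$, so $\varepsilon$ factors through $\bigoplus y(i\otimes j_\alpha)$. Thus $\varepsilon$ is an integer combination of elements of $N$, each of which factors through some $i\otimes j_\alpha$.

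The equation $\varepsilon\cdot\id_i=\id_i$ holds in the free abelian group on $\pi_0\End_I(i)$. So one of these elements, say $e:\one\to i\otimes j\to\one$, satisfies $e\cdot\id_i=\id_i$. Now $\varepsilon e=e$ because $e$ factors through $P\otimes y(j)$, and $e\varepsilon=\varepsilon$ because $\varepsilon$ factors through $P\otimes P^\vee$. Therefore $e=\varepsilon$.

(3) Suppose $\one\xrightarrow{s}k\xrightarrow{r}\one$ is the identity in $I[\Phi^{-1}]$. The idempotent attached to $k$ by (2) then acts as the identity on $\one$, so $y(k)$ is invertible in $\Rep(I[\Phi^{-1}])$. Hence $y(sr)$ is multiplication by a scalar $b$, and $b=r(bs)=rsrs=1$. So $sr=\id$, which proves $(\dagger)$. In $I[e^{-1}]$, the factorization of $e$ through $i\otimes j$ now gives $i\otimes j\simeq\one$.
\end{proof}

A \emph{face} of $N$ is a submonoid $\Phi$ such that $ab\in\Phi$ implies $a,b\in\Phi$. For a face $\Phi$, put $G_\Phi=\pic(I[\Phi^{-1}])$. Construction \ref{graded} gives the \emph{closed point}
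$$x=x_\Phi:\Rep(I)\to\Rep(I[\Phi^{-1}])\xrightarrow{\gr}\Rep(G_\Phi)\xrightarrow{c}\Sp.$$
It sends each $y(j)$ to $\Sph$ or $0$. On $N$ it is the characteristic function of $\Phi$. Its right adjoint is given by $(x_*Z)(j)=\hom(xy(j),Z)$, and is conservative. Put $F_\Phi=x(A)$. The projection formula and \eqref{atlas} give, for every spectrum $Z$,
\begin{equation}\label{fiber}
F_\Phi\otimes Z\simeq\hom(\one,A\otimes x_*Z)\simeq\pi^*x_*Z.
\end{equation}
In particular, $F_\Phi\otimes Z\neq0$ whenever $Z\neq0$.

The next lemma rules out shifts in Lemma \ref{rank}(1). It is in the spirit of Ravenel's vanishing results for the Brown--Comenetz dual of the sphere \cite{Rav}. Let $\II$ be the spectrum representing $\on{Hom}(\pi_0(-),\Q_2/\Z_2)$.

\begin{lem}\label{periodic}
If an $E_\infty$-ring $F$ has an invertible element of degree $k\neq0$, then $F\otimes\II=0$.
\end{lem}

\begin{proof}
We may take $k>0$. Square the equivalence $\Sigma^kF\simeq F$ over $F$. This gives a $C_2$-equivariant equivalence of $F$-modules $S^{k\sigma}\otimes F\simeq\Sigma^{-k}F$, where $\sigma$ is the sign representation and the action on the right is trivial. Let $V=C_2^r$ and $W=k(\sigma_1+\dots+\sigma_r)$. For every $F$-module $D$, the map $(S^W\otimes D)^{hV}\to S^W\otimes D$ is then split surjective. Take
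$$D=\hom(F,\Sph^\wedge_2)\simeq\hom(F\otimes\II,\II).$$
We conclude that every map from $F$ to a shift of $\Sph^\wedge_2$ factors through a shift of the forgetful map $((S^W)^\wedge_2)^{hV}\to(S^W)^\wedge_2$.

By the Segal conjecture \cite{Carl} and the tom Dieck splitting, the source of this map is the $2$-completion of $\bigoplus_{U\leq V}(S^{W^U})_{h(V/U)}$. On a summand with $U\neq0$, the forgetful map factors through the null inclusion $S^{W^U}\to S^W$. On the remaining summand it is the smash product of $r$ transfers $(S^{k\sigma})_{hC_2}\to S^k$, each of which is zero in mod $2$ homology.

Call a spectrum \emph{small} if it is a finite extension of shifts of $\F_2$. A composite of $r$ maps that vanish in mod $2$ homology, followed by a map to a fixed small spectrum, is null once $r$ is large. So every map $F\to\Sigma^m\Sph^\wedge_2$ becomes null in every small spectrum. Write $\II$ as a sequential colimit of small spectra $\II_n$, for instance $\II_n=\tau_{\geq-n}\on{fib}(2^n:\II\to\II)$. Each $\hom(\II_n,\II)$ is small. Thus every $\Q_2/\Z_2$-valued character of $\pi_m(F\otimes\II)$ vanishes on every $\pi_m(F\otimes\II_n)$, and so is zero. Since $\pi_*(F\otimes\II)$ is $2$-power torsion, it vanishes.
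\end{proof}

\begin{prop}\label{flat}
Each $\pi^*y(i)$ is locally free of rank at most one, in degree $0$. For every face $\Phi$ and every prime $p$, the ring $F_\Phi$ is connective, and $F_\Phi\otimes\F_p$ is discrete and nonzero.
\end{prop}

\begin{proof}
Fix $i$, with idempotent $e$. Refine the atlas so that $\Spec B$ is a finite disjoint union of pieces on which $\pi^*y(i)$ is zero or a shift of the structure sheaf. The locus where the shift is $d$ descends to an open and closed substack of $X$. It gives an idempotent $\varepsilon_d\in\Z[N]$ with $\varepsilon_de=\varepsilon_d$.

Suppose $\varepsilon_d\neq0$. Choose a prime ideal $\mathfrak{p}$ of $\Z[N]$ not containing $\varepsilon_d$, and let $\Phi$ be the face $N\setminus\mathfrak{p}$. The map to the residue field of $\mathfrak{p}$ factors through the map $\Z[N]\to\Z[\Phi^{\mathrm{gp}}]$ that kills $N\setminus\Phi$. The integral group ring of an abelian group has no nontrivial idempotents, so $\varepsilon_d$ maps to $1$ there. Hence $x_\Phi(\varepsilon_d)=1$. It follows that $e\in\Phi$ and $x_\Phi y(i)\simeq\Sph$. Applying $x_\Phi$ to the equivalence of $A$-modules $\varepsilon_dA\otimes y(i)\simeq\Sigma^d\varepsilon_dA$ shows that $F_\Phi$ has an invertible element of degree $d$. Since $F_\Phi\otimes\II\neq0$, Lemma \ref{periodic} gives $d=0$.

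The representables are therefore connective on $X$, and so is every pointwise connective presheaf. This applies to $x_*\Sph$ and to $Q=x_*\F_p$, for any face. By \eqref{fiber}, $F_\Phi$ is connective.

Let $Q'$ be the $0$-truncation of the nonzero connective algebra $Q$, taken in the $t$-structure of $X$. It is a nonzero $Q$-algebra. As $Q$-modules are equivalent to $\F_p$-modules, $Q\to Q'$ is split injective. So $Q$ lies in the heart of $\QCoh(X)$, and $F_\Phi\otimes\F_p\simeq\pi^*Q$ is discrete and nonzero.
\end{proof}

\section{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (2)$\Rightarrow$(1) is clear.

Assume (1), and let $i\in I$. Take $e$ as in Lemma \ref{rank}, and let $\Phi$ be the face consisting of the divisors of $e$. Then $I[\Phi^{-1}]=I[e^{-1}]$, and $i$ defines an element $g\in\pi_0G_\Phi$. By Proposition \ref{flat}, we may choose the atlas so that $eA\otimes y(i)\simeq eA$ as $A$-modules. This gives a map $y(i)\to A$ whose image under $x_\Phi$ is a unit $u\in\pi_0F_\Phi$. Apply Construction \ref{coaction} to the image of $A$ in $\Rep(G_\Phi)$. We get an $E_\infty$-map
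$$\psi:F_\Phi\to F_\Phi\otimes\Sph[G_\Phi],\qquad\psi(u)=u\otimes[g].$$
By Proposition \ref{flat} and Theorem \ref{rigid}, $g$ is strict. This proves (3).

Assume (3), and choose an idempotent $e_i$ for each $i$. In the decomposition
$$\Rep(I)\simeq\Rep(I[e_i^{-1}])\times(1-e_i)\Rep(I),$$
the object $L_i=y(i)\oplus(1-e_i)\one$ is strictly invertible in both factors. Its inverse is $e_iy(j)\oplus(1-e_i)\one$ for some $j\in I$. Let $\Gamma$ be the free abelian group on the equivalence classes of objects of $I$. The strict structures on the $L_i$ assemble to a map of spectra $\ell:\Gamma\to\pic(\Rep(I))$. It satisfies the hypotheses of Proposition \ref{descent}, which gives (2) with $X=\Spec R/D(\Gamma)$.

Finally, let $X$ be as in (2). By Stefanich's form of Tannaka duality \cite[Theorem 1.0.3]{Ste}, $X(\Lambda)$ is the space of colimit-preserving symmetric monoidal functors $\QCoh(X)^{\mathrm{cn}}\to\Mod_\Lambda^{\mathrm{cn}}$. Since $\QCoh(X)^{\mathrm{cn}}\simeq\Fun(I^{\op},\Sp^{\mathrm{cn}})$, the universal property of Day convolution identifies this space with $\Fun^\otimes(I,\Mod_\Lambda^{\mathrm{cn}})^\simeq$.
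\end{proof}

\begin{proof}[Proof of Corollary \ref{connected}]
Condition (3) now says that every object is strictly invertible. This is equivalent to the existence of $\ell$, as one sees by taking $\Gamma$ free on the objects. The formula follows from Proposition \ref{descent} and Remark \ref{monoid}. In a poset the Picard spectrum is discrete, so every invertible object is strictly invertible.
\end{proof}

\section{Remarks on strictness and $t$-structures}

\begin{rem}
In an ordinary symmetric monoidal category the Picard spectrum is $1$-truncated. An invertible object $i$ is then strict exactly when the symmetry of $i\otimes i$ is the identity, so condition (3) is elementary. In general this test is insufficient. Let $G\subset\Sph$ be the union of the components whose degree is divisible by $n\geq1$. For even $n$, all self-symmetries are trivial. But $\Rep(G)$ is never geometric. A strict generator would make $\Z[1/n]$ a retract of $\Sph[1/n]$, which is impossible in mod $p$ homology for $p\nmid n$.
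\end{rem}

\begin{rem}\label{phantom}
Geometricity cannot be checked on Postnikov truncations. Choose a cell structure on the spectrum $\Z$ with one $0$-cell, no $1$-cells and finite skeleta $\Z^{(n)}$. Let $G$ be the coproduct of all the $\Z^{(n)}$ under $\Sph$. The generator of $\pi_0G=\Z$ is strict in every $\tau_{\leq m}G$, so every $\Rep(\tau_{\leq m}G)$ is geometric.

A section of $G\to\Z$ would give, for some $n$, a map $\Z\to\Z^{(n)}/\Sph$ that is nonzero in mod $2$ cohomology. But $H^*(\Z;\F_2)$ has no nonzero finite submodule over the Steenrod algebra, because $Sq^k$ is injective in any fixed degree for large $k$. So $\Rep(G)$ is not geometric.
\end{rem}

\begin{rem}
For an arbitrary symmetric monoidal equivalence $\Rep(I)\simeq\QCoh(X)$ with $X$ geometric, Proposition \ref{flat} shows that the functor $\Rep(I)\to\QCoh(X)$ is right $t$-exact. We have not proved that it is always $t$-exact. For this reason the uniqueness statement in Theorem \ref{main} is made only for the stack in (2).
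\end{rem}

\begin{thebibliography}{99}
\bibitem{BH} Q. Bai and Y. Hu, \emph{Toric mirror symmetry for homotopy theorists}, arXiv:2501.06649.
\bibitem{Carl} G. Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. 120 (1984).
\bibitem{Car} S. Carmeli, \emph{On the strict Picard spectrum of commutative ring spectra}, arXiv:2208.03073.
\bibitem{CNY} S. Carmeli, T. Nikolaus and A. Yuan, \emph{Maps between spherical group rings}, arXiv:2405.06448.
\bibitem{Del} P. Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002).
\bibitem{KZ} T. Kuwagaki and B. Zhang, \emph{Almost mathematics, persistence module, and Tamarkin category}, arXiv:2503.15933.
\bibitem{HA} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem{SAG} J. Lurie, \emph{Spectral Algebraic Geometry}, 2018.
\bibitem{Mat} A. Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).
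\bibitem{MNN} A. Mathew, N. Naumann and J. Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017).
\bibitem{Mil} J. Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. 67 (1958).
\bibitem{Mou} T. Moulinos, \emph{The geometry of filtrations}, arXiv:1907.13562.
\bibitem{Nik} T. Nikolaus, \emph{Stable $\infty$-operads and the multiplicative Yoneda lemma}, arXiv:1608.02901.
\bibitem{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).
\bibitem{Rav} D. Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. 106 (1984).
\bibitem{Sim} C. Simpson, \emph{Nonabelian Hodge theory}, Proceedings of the ICM, Kyoto, 1990.
\bibitem{Ste} G. Stefanich, \emph{Tannaka duality and $1$-affineness}, arXiv:2311.04515.
\bibitem{Yuan} A. Yuan, \emph{Integral models for spaces via the higher Frobenius}, J. Amer. Math. Soc. 36 (2023).
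\end{thebibliography}

\end{document}
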